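\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\IQ}{\mathsf{IQ}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\gb}{\bar g}

\begin{document}
\title{Isotropic subbundles of minimal height in quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of linear spaces in a quadric fibration with singular fibres over a complex curve. For a general fibration over a curve of positive genus, we determine in all dimensions which heights occur and how many jets can be prescribed. This gives the optimal Cassels-type bound for the height of a totally isotropic subspace. The same results hold over $\mathbb P^1$ when the discriminant is large and the Witt complement has rank at least two. When there are finitely many subspaces of minimal height, we count them by a formula of Vafa--Intriligator type.
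\end{abstract}
\maketitle

\section{Introduction}

Cassels \cite{Ca} bounded the height of the smallest zero of an isotropic rational quadratic form. His theorem was extended to totally isotropic subspaces by Schlickewei \cite{Sc}, and to rational function fields by Prestel \cite{Pr}. Over the function field of a complex curve, Tsen's theorem shows that a form in $N$ variables has totally isotropic subspaces of every dimension $r<N/2$. One can then ask for the exact minimal height of such a subspace, and for the number of subspaces attaining it.

Let $C$ be a smooth projective complex curve of genus $g$, and put $\gb=g-1$. Fix a line bundle $L$ of degree $\ell$. A \emph{quadratic bundle} is a vector bundle $V$, of rank $N$ and degree $v$, with a form
\[\sigma:\Sym^2V\to L\]
which is non-degenerate at the generic point. It defines a quadric fibration over $C$. The singular fibres lie over the discriminant divisor $\Delta$, whose degree is
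\[\delta=N\ell-2v.\]
The totally isotropic subspaces of the generic fibre correspond to the isotropic subbundles of $V$.

For vector bundles without a form, the two questions above are answered by the theorems of Hirschowitz \cite{Hi} and Holla \cite{Ho}. For orthogonal bundles, which is the case $\delta=0$, maximal isotropic subbundles were counted in \cite{CH} and \cite{CCH}, and virtual intersection numbers for $r\le2$ were computed in \cite{Si}.

Singular fibres were treated by Hassett and Tschinkel \cite{HT} when $N=4$. They study heights of sections and weak approximation by passing to a ruled surface over the discriminant double cover. This reduction is special to quadric surfaces.

In this paper we treat fibrations with singular fibres for arbitrary $N$ and $r$. We assume throughout that
\[\delta>0\qquad\text{and}\qquad 1\le r<N/2.\]
The quadratic bundles with given $L,N,v$ form an irreducible stack (Proposition \ref{prop:irr}), so we may speak of a general one.

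\subsection{Heights of isotropic subbundles}
The orthogonal Grassmannian $\mathrm{OG}(r,N)$ has dimension $D=r(N-r)-\binom{r+1}2$. For an isotropic subbundle $S\subset V$ of rank $r$ and degree $-d$, we define the height and the expected dimension by
\[h(S)=(N-r-1)d+rv-\binom{r+1}{2}\ell,\qquad \vd=h(S)-D\gb.\]
When $\Delta$ is reduced, $h(S)$ is the degree of the normal bundle of the corresponding section of the relative orthogonal Grassmannian.

Our existence results use the following hypothesis, which is only a restriction over $\mathbb P^1$:
\begin{equation}\tag{$*$}\label{hyp}
g\ge1,\qquad\text{or}\quad r=1,\qquad\text{or}\quad N\ge 2r+2\ \text{ and }\ \delta\ge N^5 .
\end{equation}

\begin{theorem}\label{thm:exist}
Assume \eqref{hyp}. Fix an integer $d$ and an effective divisor $Z$ on $C$. For a general quadratic bundle $V$, the following hold.
\begin{itemize}
\item[(i)] The scheme of isotropic subbundles of rank $r$ and degree $-d$ is non-empty if and only if $\vd\ge0$. It is smooth of pure dimension $\vd$.
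\item[(ii)] A general rank $r$ isotropic subbundle of $V|_Z$ extends to an isotropic subbundle of $V$ of degree $-d$ if and only if $\vd\ge D\deg Z$.
\end{itemize}
\end{theorem}

Part (ii) is a sharp effective form of weak approximation. Part (i) gives the optimal height bound, with no generality assumption.

\begin{cor}\label{cor:bound}
Assume \eqref{hyp}. Let $h_0$ be the least integer satisfying
\[h_0\ge D\gb,\qquad h_0\equiv rv-\binom{r+1}2\ell\pmod{N-r-1}.\]
Every quadratic bundle has a rank $r$ isotropic subbundle of height at most $h_0$. A general one has none of smaller height.
\end{cor}

\begin{exm}
Let $N\ge 2r+2$ and $\ell\ge N^4$. Take $C=\mathbb P^1$ and $V=\cO^N$, which is an open condition on $V$. We find that every non-degenerate quadratic form in $N$ variables, with coefficients of degree at most $\ell$ in $\bC[t]$, has an $r$-dimensional totally isotropic subspace whose Pl\"ucker coordinates have degree at most
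\[\left\lceil\frac{\binom{r+1}{2}\ell-D}{N-r-1}\right\rceil.\]
For a general form this number cannot be lowered.
\end{exm}

\begin{rem}
Some restriction is needed in genus zero. For $V=\cO^5\oplus\cO(-1)$, $L=\cO$, $r=2$ and $d=-1$ we have $\vd=0$, yet $V$ has no subsheaf of positive degree. We have not optimized the constant $N^5$, and we do not determine the minimal height in the cases excluded by \eqref{hyp}.
\end{rem}

\subsection{The number of subbundles of minimal height}
Write a monic polynomial of degree $r$ as
\[f(z)=z^r+\sum_{b=0}^{r-1}f_bz^b=\prod_{i=1}^r(z-z_i),\]
and put
\[e(f)=z_1\cdots z_r,\qquad \Pi(f)=\prod_{i\le j}(z_i+z_j).\]
Let $\sum_{a=0}^{r-1}F_a(f)z^a$ be the remainder of $z^N+2zf(-z)$ on division by $f(z)$. The conditions $F_0=\dots=F_{r-1}=0$ and $e\neq0$ define a finite scheme $\mathsf B$, on which $\Pi^2=e^N$. We set
\begin{equation}\label{eq:J}
J(f)=\frac{(-1)^r}{\Pi(f)}\det\Big(\frac{\partial F_a}{\partial f_b}\Big).
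\end{equation}

\begin{theorem}\label{thm:count}
Let $g\ge1$ and $\vd=0$. The number of isotropic subbundles of rank $r$ and degree $-d$ in a general quadratic bundle is
\[n=\sum_{f\in\mathsf B}\operatorname{mult}_f(\mathsf B)\,\Pi(f)^{\ell}\,e(f)^{-v}\,J(f)^{\gb},\]
where $J^0=1$.
\end{theorem}

By Theorem \ref{thm:exist}, this sum is always positive. In the following cases it reduces to a sum over roots of unity.

\begin{cor}\label{cor:closed}
Let $g\ge1$ and $\vd=0$, and put $M=N-2$.
\begin{itemize}
\item[(i)] When $r=1$, we have $n=M^g\,2^{\gb+\delta/M}$.
\item[(ii)] When $r=2$, put $k=d+\ell-\gb$. Then
\[n=2^{2k-1}M^{\gb}(M-1)^g\sum_{j=1}^{M-1}(-1)^{(j+1)d}\,\frac{\big(2\cos\frac{\pi j}{M}\big)^{k}}{\big(2\sin\frac{\pi j}{M}\big)^{2\gb}}.\]
\item[(iii)] When $N=2r+2$ and $\ell$ is even,
\[n=\sum_{y}e_r(y)^{\delta/2+\gb}\prod_{i<j}(y_i+y_j)^{\gb}.\]
Here $e_r$ is the elementary symmetric polynomial. The sum is over the sets $y=\{y_0,\dots,y_r\}$ of $r+1$ solutions of $y^N=4(-1)^r$ which have product $2$ and contain no pair of opposite numbers.
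\end{itemize}
\end{cor}

\begin{exm}
For $N=4$, part (i) gives $2^{\tilde g}$, where $\tilde g=2g-1+\delta/2$ is the genus of the discriminant double cover. This is the classical number of minimal sections of a general ruled surface of genus $\tilde g$, in agreement with the correspondence of \cite{HT}.
\end{exm}

\subsection{Plan of the paper}
Section \ref{sec:quad} collects the facts about quadratic bundles that we need. Theorem \ref{thm:exist} is proved in Section \ref{sec:vanish}, by stratifying the obstructions according to their generic rank. This idea is familiar from the work of Hirschowitz \cite{Hi} and Schofield \cite{Sch}. In Section \ref{sec:loc} we compute equivariant integrals over isotropic Quot schemes, using the virtual class of \cite{Si} and the localization method of \cite{MO}, \cite{Si}. In Section \ref{sec:limit} we take the non-equivariant limit and prove Theorem \ref{thm:count}.

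\section{Quadratic bundles}\label{sec:quad}

We call a quadratic bundle \emph{simple} if $\Delta$ is reduced. In this section and the next, $\Hom$ denotes the sheaf of homomorphisms, and $K$ is the canonical bundle of $C$.

\subsection{The normal bundle}
\begin{lem}\label{lem:reduction}
Let $S$ be an isotropic subbundle of a simple quadratic bundle $V$. Then $V\to S^\vee\otimes L$ is surjective, and $S^\perp/S$ is a simple quadratic bundle with the same discriminant.
\end{lem}
\begin{proof}
Near $p\in\Delta$ we have $\sigma=\sigma_0\oplus\langle t\rangle$, with $\sigma_0$ non-degenerate and $t$ a local parameter. If $s(p)$ spans $\ker\sigma_p$, then $\sigma(s,s)$ has a simple zero at $p$. Hence $S_p\cap\ker\sigma_p=0$, which gives the surjectivity. It follows that $V$ is locally the orthogonal sum of $S^\perp/S$ and the hyperbolic bundle on $S$.
\end{proof}

In particular, since $\delta>0$, a simple quadratic bundle of rank at most two has no non-zero isotropic subsheaf.

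A \emph{pair} $(V,S)$ will mean a simple quadratic bundle with an isotropic subbundle of rank $r$ and degree $-d$. We attach to it the exact sequence
\[0\to W\to Q\to E\to0,\qquad W=S^\perp/S,\quad Q=V/S,\quad E=S^\vee\otimes L,\]
and we put $w=N-2r$. By Lemma \ref{lem:reduction}, the relative orthogonal Grassmannian is smooth over $C$ along $S$, with normal bundle
\begin{equation}\label{eq:T}
T=\ker\big(\Hom(S,Q)\to\Sym^2S^\vee\otimes L\big)\cong\big(\wedge^2Q/\wedge^2W\big)\otimes L^{-1}.
\end{equation}
The bundle $T\otimes L$ is an extension of $\wedge^2E$ by $E\otimes W$. We have $\operatorname{rank}T=D$, $\deg T=h(S)$ and $\chi(T)=\vd$.

\subsection{The moduli stack}
Let $\cM$ be the stack of quadratic bundles with fixed $L,N,v$. The deformations of $V$ are governed by the complex
\[\Hom(V,V)\to\Sym^2V^\vee\otimes L.\]
Its kernel is the sheaf $\mathfrak{so}(V)$ of skew endomorphisms, and its cokernel is torsion. Thus $\mathbb H^2=0$, and $\cM$ is smooth.

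\begin{prop}\label{prop:irr}
For $N\ge1$ and $\delta>0$, the stack $\cM$ is non-empty and irreducible, and its general point is simple.
\end{prop}
\begin{proof}
Near a point of $\Delta$ the form is $\operatorname{diag}(t^{a_1},\dots,t^{a_N})$ up to units, and the above cokernel has length $\sum_{i\le j}\min(a_i,a_j)$. The tangent space $\mathbb H^1$ surjects onto this cokernel. On a dense open subset of $\cM$, the number of singular fibres and their exponents are locally constant. There a deformation can change the local form only by moving the point, so the length is at most one. Hence simple bundles are dense. It remains to show that they exist and form a connected family.

When $N=1$, a quadratic bundle is a divisor $\Delta$ together with a square root of $L(-\Delta)$. These data form the pullback of multiplication by $2$ along $C^{[\delta]}\to\operatorname{Pic}(C)$. This is connected, since the Abel--Jacobi map is surjective on fundamental groups.

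When $N=2$, a simple quadratic bundle is the norm form on the direct image of a line bundle with norm $L$, on a double cover branched along $\Delta$; see \cite{Wo}. The covers form an irreducible family by the case $N=1$. The fibres of the norm map are non-empty and connected, because the cover is ramified \cite{Mu}.

Let $N\ge3$. By Tsen's theorem, a simple $V$ has an isotropic line subbundle $S$. It degenerates to its associated graded
\[V'=S\oplus W\oplus(S^{-1}\otimes L).\]
By induction, the bundles $V'$ with $\deg S=-d$ form a non-empty connected family for each $d$. It therefore suffices to find isotropic line subbundles of $V'$ of every sufficiently negative degree.

Let $A$ be a line bundle of large degree and let $p\in\Delta$. Choose $u\in H^0(W\otimes S^{-1}\otimes A)$ whose value at $p$ spans the kernel of the form. For $a\in H^0(A)$, the triple
\[\big(a^2,\ au,\ -\tfrac12\sigma(u,u)\big):S\otimes A^{-2}\to V'\]
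is isotropic. We may choose $a$ to avoid all zeros of $\sigma(u,u)$, or to vanish simply at $p$ and avoid the others. The saturated image then has degree $-d-2\deg A$, respectively $-d-2\deg A+1$.
\end{proof}

\subsection{Deformations of pairs}\label{sec:pairs}
Let $\cF_d$ be the stack of pairs. It is non-empty for every $d$, since it contains the bundles $S\oplus W\oplus(S^\vee\otimes L)$.

The map $\mathfrak{so}(V)\to T$ is generically surjective, hence surjective on $H^1$. So the obstruction map from the tangent space of $\cM$ to $H^1(T)$ is surjective. It follows that $\cF_d$ is smooth, and that the differential of $\cF_d\to\cM$ has cokernel $H^1(T)$. Generic smoothness now gives the following.

\begin{lem}\label{lem:smooth}
For general $V$, every isotropic subbundle of rank $r$ and degree $-d$ has $H^1(T)=0$. These subbundles form a smooth scheme of pure dimension $\vd$, which is empty if $\vd<0$.
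\end{lem}

The degrees of subbundles are bounded above in a bounded family. Thus a general $V$ has no isotropic subbundle of negative expected dimension, in any degree.

\section{Cohomology of the normal bundle}\label{sec:vanish}

Fix the divisor $Z$, and put
\[G=L^{-1}(-Z),\qquad H=K\otimes G^{-1}.\]
By \eqref{eq:T} and Serre duality, $H^1(T(-Z))$ is dual to the space of alternating forms
\[\beta:\wedge^2Q\to H\qquad\text{with}\quad\beta(W,W)=0.\]

\subsection{Sections over a very general pair}
We attach to a pair two kinds of smooth fibrations $\cX\to C$, which we describe by their fibres. The dimensions of all subspaces are fixed.
\begin{itemize}
\item[(A)] A point consists of subspaces $W_0\subset W$ and $W_0\subset R\subset Q$. It is \emph{regular} if $R\cap W=W_0$.
\item[(B)] A point consists of subspaces $W_0\subset W$ and $E_1\subset E_0\subset E$, and a form $\beta:\wedge^2Q\to H$ such that
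\[\beta(W,Q_0)=\beta(W_0,Q)=\beta(Q_1,Q_0)=0.\]
Here $Q_i\subset Q$ is the preimage of $E_i$. The point is \emph{regular} if $\beta$ induces a perfect pairing between $W/W_0$ and $E/E_0$, and a non-degenerate form on $E_0/E_1$.
\end{itemize}
A section $\varphi$ of $\cX$ is called regular if its generic value is regular. We write $\cN_\varphi$ for its normal bundle.

In both cases $\cX$ is smooth over the Grassmannian of subspaces $W_0\subset W$. Moreover, the group $GL(E)\ltimes\Hom(E,W)$ of automorphisms of $Q$ fixing $W$ pointwise is transitive on the regular points with given $W_0$. This is clear in case (A). In case (B), we use $GL(E)$ to normalize the pairing between $W$ and $E$. Then $\Hom(E,W)$ removes all of $\beta|_{E\times E}$ except its restriction to $E_0$, and this restriction is normalized by $GL(E_0)$.

\begin{lem}\label{lem:sections}
Let $(V,S)$ be a very general point of a component of $\cF_d$. The regular sections of each fibration $\cX$ form a countable union of smooth varieties $Y$ such that
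\[\dim_\varphi Y\le\chi(\cN_\varphi)\qquad\text{for all }\varphi\in Y.\]
In particular, $\chi(\cN_\varphi)\ge0$ for every regular section.
\end{lem}
\begin{proof}
Given $\varphi$, let $U\subset W_0$ be the subbundle which is generically the radical of $\sigma|_{W_0}$. By Lemma \ref{lem:reduction} applied to $W$, the composition
\[\cN_\varphi\to\Hom(W_0,W/W_0)\to\Sym^2U^\vee\otimes L\]
is surjective. Call its kernel $\cN'_\varphi$.

Over $C\setminus\Delta$, let $\cX_u$ be the locus of regular points at which $W_0$ has a radical of dimension $u=\operatorname{rank}U$. By Witt's theorem and the transitivity noted above, each fibre of $\cX_u$ is an orbit of the stabilizer of $S$ in $O(V)$. Let $\mathfrak p\subset\mathfrak{so}(V)$ be the subsheaf preserving $S$. At the generic point, the cokernel of $\mathfrak{so}(W)\to\Hom(W_0,W/W_0)$ is $\Sym^2U^\vee\otimes L$. Thus $\cN'_\varphi$ consists of the normal vector fields which are generically tangent to $\cX_u$, and $\mathfrak p\to\cN_\varphi'$ is generically surjective. Therefore
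\begin{equation}\label{eq:onto}
H^1(\mathfrak p)\to H^1(\cN'_\varphi)\quad\text{is surjective.}
\end{equation}

Take a smooth chart $B$ of $\cF_d$. Partition the relative space of regular sections into countably many smooth varieties, on each of which $u$ is constant. Over a very general point of $B$, each of them is smooth over $B$, and we let the $Y$ be their fibres. A tangent vector to one of these varieties is a first order deformation of $\varphi$ which generically stays in $\cX_u$. In particular $T_\varphi Y\subset H^0(\cN'_\varphi)$.

A cocycle with values in $\mathfrak p$ defines a first order deformation of $(V,S)$. By smoothness, $\varphi$ extends over it while generically staying in $\cX_u$. In local trivializations of the deformation, this extension is a $0$-cochain of $\cN'_\varphi$ whose coboundary is the image of the cocycle. So the map \eqref{eq:onto} is zero, and $H^1(\cN'_\varphi)=0$. We obtain
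\[\dim_\varphi Y\le\chi(\cN'_\varphi)=\chi(\cN_\varphi)-\chi(\Sym^2U^\vee\otimes L).\]

It remains to prove that $\chi(\Sym^2U^\vee\otimes L)\ge0$. Apply the vanishing just obtained to the section $W_0=R=U$ of type (A). It says that the normal bundle $T_U$ of the isotropic subbundle $U\subset W$ has $H^1(T_U)=0$.

If $u\ge2$, the quotient $\wedge^2U^\vee\otimes L$ of $T_U$ has slope at least $\gb$, and $\Sym^2U^\vee\otimes L$ has the same slope. If $u=1$, then $T_U=U^\vee\otimes U^\perp/U$, where $U^\perp/U$ is non-zero of slope less than $\ell/2$. Hence $\ell-2\deg U\ge2g-1\ge\gb$.
\end{proof}

Put $\eta=0$ if $g\ge1$, and $\eta=1$ if $g=0$. We write $\mu$ for the slope.

\begin{cor}\label{cor:slopes}
Let $(V,S)$ be very general, and suppose that $\mu(W)\le\mu(E)$. If $X$ is one of $W,E,Q$, then every non-zero subsheaf of $X$ has slope at most $\mu(X)+\eta$.
\end{cor}
\begin{proof}
Let $R\subset Q$ be a subbundle. Put $W_0=R\cap W$ and $R_1=R/W_0\subset E$, of ranks $w_0$ and $r_1$. By Lemma \ref{lem:sections}, the bundle
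\[\cN=\Hom(W_0,W/W_0)\oplus\Hom(R_1,Q/R)\]
has $\chi(\cN)\ge0$, so $\deg\cN\ge-\eta\operatorname{rank}\cN$. The cases $R\subset W$ and $R\supset W$ give the claim for $W$ and for $E$. Using these two cases, we find for any $R$ that
\begin{align*}
\deg\Hom(R,Q/R)&=\deg\cN+w_0(\deg E-\deg R_1)-(r-r_1)\deg W_0\\
&\ge-\eta\big(w_0w+r_1(r+w)\big)-\eta w_0r=-\eta(r+w)(w_0+r_1).
\end{align*}
This is the claim for $Q$.
\end{proof}

\subsection{The vanishing theorem}
\begin{prop}\label{prop:vanish}
Assume \eqref{hyp} and $\vd\ge D\deg Z$. Then $H^1(T(-Z))=0$ for a very general pair.
\end{prop}
\begin{proof}
Suppose that $t=h^1(T(-Z))>0$. Each form $\beta$ in the dual space defines a regular section of type (B). Namely, $W_0$ and $E_0$ are the kernels of the induced pairing $W\otimes E\to H$, and $E_1$ is the kernel of the induced form on $E_0$. The varieties of Lemma \ref{lem:sections} cover this $t$-dimensional space. Hence there is a $\beta\neq0$ whose section $\varphi$ satisfies $t\le\chi(\cN_\varphi)$.

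\smallskip\noindent\emph{Step 1: the Euler characteristic.}
Let $w_0,r_0,r_1$ be the ranks of $W_0,E_0,E_1$. Put
\[A=E/E_0,\qquad A'=W/W_0,\qquad B=E_0/E_1.\]
The form $\beta$ gives injections $A'\to A^\vee\otimes H$ and $B\to B^\vee\otimes H$ between bundles of equal rank. Let $\tau\ge0$ be the colength of the first.

The forms allowed in (B) are those which annihilate a subbundle $T'\subset\wedge^2Q/\wedge^2W$ with graded pieces
\[E_0\otimes W_0,\quad E_0\otimes A',\quad A\otimes W_0,\quad\wedge^2E_1,\quad E_1\otimes B.\]
Serre duality therefore gives
\[\chi(\cN_\varphi)=\chi(T'\otimes G)-\chi(T(-Z))+\chi(E_0^\vee\otimes A)+\chi(W_0^\vee\otimes A')+\chi(E_1^\vee\otimes B).\]
By Serre duality again,
\begin{align*}
\chi(E_0\otimes A'\otimes G)+\chi(E_0^\vee\otimes A)&=-r_0\tau,\\
\chi(A\otimes W_0\otimes G)+\chi(W_0^\vee\otimes A')&=-w_0\tau,\\
\chi(E_1\otimes B\otimes G)+\chi(E_1^\vee\otimes B)&\le0.
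\end{align*}
Put $\rho=r_0w_0+\binom{r_1}2\le D$ and
\[\Theta=\deg(E_0\otimes W_0)+\deg\wedge^2E_1-r_1\tau-\rho\,\mu(T\otimes L).\]
Since $\chi(T(-Z))\ge0$, we conclude that
\begin{equation}\label{eq:Theta}
0<t\le\Theta-\Big(1-\frac\rho D\Big)\chi(T(-Z))\le\Theta.
\end{equation}
If $\rho=0$, then $\Theta=-r_1\tau\le0$, a contradiction. This settles the case $r=1$, where $\beta\ne0$ forces $r_0=0$. From now on $r\ge2$ and $\rho>0$. Note that $r_1<r$, because $\beta\neq0$.

\smallskip\noindent\emph{Step 2: slopes.}
Put
\[\kappa=\mu(E)-\mu(W),\qquad s=2w+r-1,\qquad c=\frac{r-1}{s}.\]
Then $\mu(T\otimes L)=\mu(E)+\mu(W)+c\kappa$ and $2\mu(W)=\ell-\delta/w$. The inequality $\chi(T)\ge0$ reads
\begin{equation}\label{eq:kappa}
(1+c)\kappa\ge\delta/w+\gb.
\end{equation}
Under \eqref{hyp} this gives $\kappa>0$. By Corollary \ref{cor:slopes}, the numbers
\[x=r_1(\mu(E)+\eta)-\deg E_1,\qquad y=w_0(\mu(W)+\eta)-\deg W_0\]
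are non-negative. Applying the same corollary to $E_0$, we get
\begin{equation}\label{eq:first}
\Theta\le2\eta\rho+\kappa\Big(\binom{r_1}2(1-c)-r_0w_0c\Big)-(r_1-1)x-r_0y-r_1\tau.
\end{equation}

Next, $\beta$ maps $Q_1$ to $A^\vee\otimes H$. The kernel $R$ of this map has rank $r_1+w_0$, and
\[\deg R\ge\deg Q_1-\deg(A^\vee\otimes H)=\deg E_1+\deg W_0-\tau.\]
Corollary \ref{cor:slopes} for $R\subset Q$ now gives
\begin{equation}\label{eq:second}
x+y+\tau\ge\frac{\kappa\,\nu_+}{r+w},\qquad\text{where}\quad\nu=r_1w-w_0r,\quad\nu_+=\max(\nu,0).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
If $r_1=0$, then $x=0$, and \eqref{eq:first} gives
\begin{equation}\label{eq:case0}
\Theta\le2\eta\rho-r_0w_0c\kappa.
\end{equation}
If $r_1\ge1$, we use $r_0\ge r_1$ and the identity
\[\binom{r_1}2(1-c)-r_1w_0c=\frac{(r_1-1)\nu-w_0(r-r_1)}{s}.\]
Since $s-(r+w)=w-1$, the inequalities \eqref{eq:first} and \eqref{eq:second} give
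\begin{equation}\label{eq:case1}
\Theta\le2\eta\rho-\kappa\left(\frac{w_0(r-r_1)}{s}+\frac{(r_1-1)(w-1)\nu_+}{s(r+w)}\right).
\end{equation}
When $g\ge1$ we have $\eta=0$, so $\Theta\le0$ in both cases. This contradicts \eqref{eq:Theta}.

Let $g=0$, so that $w\ge2$ and $\delta\ge N^5$. Then \eqref{eq:kappa} gives $\kappa\ge N^4/2$. If $r_0w_0>0$, the coefficient of $-\kappa$ in \eqref{eq:case0} or \eqref{eq:case1} is at least $1/s$. Otherwise $r_1\ge2$ and $w_0=0$, and the coefficient in \eqref{eq:case1} is at least $4/(s(r+w))$. Both numbers are at least $2/N^2$, while $2\rho\le N^2/2$. So $\Theta<0$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist} and Corollary \ref{cor:bound}]
Smoothness and the necessity of the inequalities follow from Lemma \ref{lem:smooth}. Here we use that $\Delta\cap Z=\varnothing$ for general $V$, so that the isotropic subbundles of $V|_Z$ form a smooth irreducible variety of dimension $D\deg Z$.

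Suppose that $\vd\ge D\deg Z$. By Proposition \ref{prop:vanish}, the open substack of $\cF_d$ where $H^1(T(-Z))=0$ is non-empty. It is smooth over $\cM$, so it dominates $\cM$ by Proposition \ref{prop:irr}. At its points the map $H^0(T)\to H^0(T|_Z)$ is surjective, so restriction to $Z$ is dominant. This proves (ii), and the case $Z=0$ proves (i).

Finally, choose $d$ corresponding to the height $h_0$. The existence of an isotropic subsheaf of rank $r$ and degree $-d$ is a closed condition on $\cM$, since Quot schemes are proper. It therefore holds everywhere. Saturating the subsheaf does not increase its height.
\end{proof}

\section{Localization on the isotropic Quot scheme}\label{sec:loc}

\subsection{The virtual class}
Let $\IQ_d$ be the projective scheme of isotropic subsheaves of $V$ of rank $r$ and degree $-d$. Let $\cS$ be the universal subsheaf, and let $\pi:C\times\IQ_d\to\IQ_d$ be the projection.

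For non-degenerate $\sigma$, a perfect obstruction theory on $\IQ_d$ is constructed in \cite[Section 2]{Si}. Relative to the stack of rank $r$ bundles, it is dual to
\[\mathbf R\pi_*\big[\Hom(\cS,V)\to\Sym^2\cS^\vee\otimes L\big].\]
Non-degeneracy is used only to show that this arrow is generically surjective on each fibre of $\pi$, which removes $\mathbb H^2$. That property holds for every quadratic bundle. We thus obtain a class $[\IQ_d]^{\vir}$ of dimension $\vd$, with
\begin{equation}\label{eq:Tvir}
T^{\vir}=\pi_!\big(\cS^\vee\otimes V-\cS^\vee\otimes\cS-\Sym^2\cS^\vee\otimes L\big).
\end{equation}
The construction is equivariant and works in families. When $\vd=0$, the degree of $[\IQ_d]^{\vir}$ is therefore constant on $\cM$, by \cite[Proposition 7.2]{BF} and Proposition \ref{prop:irr}.

\begin{lem}\label{lem:enum}
If $\vd=0$, this degree is the number $n$ of isotropic subbundles of rank $r$ and degree $-d$ in a general quadratic bundle.
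\end{lem}
\begin{proof}
The saturation of a non-saturated point of $\IQ_d$ would have negative expected dimension. So for general $V$ all points are subbundles, with tangent space $H^0(T)$ and obstruction space $H^1(T)$. Both vanish by Lemma \ref{lem:smooth}.
\end{proof}

\subsection{Fixed loci}
Write $N=2m+\epsilon$ with $\epsilon\in\{1,2\}$. We compute on the orthogonal sum
\[V=(\cO\oplus L)^{\oplus m}\oplus V_0.\]
Here each $\cO\oplus L$ is hyperbolic, and $V_0$ is simple of rank $\epsilon$ and degree $v_0=(\epsilon\ell-\delta)/2$.

The torus $(\bC^*)^m$ acts on the $a$-th hyperbolic summand with weights $-t_a$ on $\cO$ and $t_a$ on $L$, and it acts trivially on $V_0$. Since $V_0$ is anisotropic, a fixed subsheaf has no component in $V_0$. It is therefore a sum of rank one subsheaves $S_1,\dots,S_r$ of distinct line summands, no two of which lie in the same hyperbolic plane.

We record the summands by the set $u=\{u_1,\dots,u_r\}\subset\{\pm t_a\}$ of weights of the $S_i^\vee$. It contains no opposite pair, and we call such sets \emph{admissible}. The fixed loci are the products
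\[C^{[n_1]}\times\dots\times C^{[n_r]},\]
where $n_i$ is the colength of $S_i$ in its summand. The fixed part of \eqref{eq:Tvir} is the tangent bundle, so each locus carries its usual fundamental class.

\subsection{Summing over the fixed loci}
Put $P(z)=z^\epsilon\prod_a(z^2-t_a^2)$ and $R_\pm=\prod_{i,a}(z_i\pm t_a)$. With $f=\prod_i(z-z_i)$, define
\[\mathsf Q_i=-\frac{P(z_i)}{2z_if(-z_i)},\qquad \Psi=\frac{\Pi^\ell}{e^{v_0}R_+^\ell},\qquad\Omega=\frac{\prod_iP(z_i)}{\Pi\prod_{i\ne j}(z_i-z_j)},\]
and
\[\mathsf H=\det\Big(\frac{\partial\log\mathsf Q_i}{\partial z_j}\Big),\qquad\mathsf J=\Omega\,\mathsf H.\]
For admissible $u$, the functions $\mathsf Q_i$ are local coordinates at $z=u$. Let $z^u(q)$ be the power series solution of $\mathsf Q_1=\dots=\mathsf Q_r=q$ with $z^u(0)=u$.

We evaluate a symmetric polynomial $\gamma(z_1,\dots,z_r)$ on the equivariant Chern roots of $\cS^\vee|_{\{p\}\times\IQ_d}$, for a fixed $p\in C$. Sums of the following shape are familiar in gauge theory; see \cite{NS}.

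\begin{prop}\label{prop:sum}
For all $g\ge0$,
\begin{equation}\label{eq:sum}
\sum_dq^d\int_{[\IQ_d]^{\vir}}\gamma=\sum_{u\ \mathrm{admissible}}\big(\gamma\,\Psi\,\mathsf J^{\gb}\big)\big(z^u(q)\big).
\end{equation}
Both sides lie in $\bC[t_1,\dots,t_m,q^{\pm1}]$.
\end{prop}
\begin{proof}
We apply virtual localization \cite{GP}. On a fixed locus, let $z_i=x_i+u_i$, $y_i^k$ and $d_i$ be the K\"unneth components of $c_1(\cS_i^\vee)$ along $H^0(C)$, a symplectic basis of $H^1(C)$, and $H^2(C)$.

Consider a line bundle $\bigotimes_i(\cS_i^\vee)^{\lambda_i}\otimes A_\lambda$ occurring in \eqref{eq:Tvir} with sign $s_\lambda$, where $A_\lambda$ is pulled back from $C$. For this purpose $V_0$ may be replaced by a sum of line bundles of total degree $v_0$. Write $\lambda(z)$ for the $H^0(C)$ component of its first Chern class. By Grothendieck--Riemann--Roch, a moving term has Euler class
\[\lambda(z)^{\chi_\lambda}\exp\Big(-\frac1{\lambda(z)}\sum_{i,j}\lambda_i\lambda_j\theta_{ij}\Big),\]
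where
\[\chi_\lambda=\sum_i\lambda_id_i+\deg A_\lambda-\gb,\qquad\theta_{ij}=\sum_{k=1}^gy_i^ky_j^{k+g}.\]

In a monomial with non-zero integral, $y_i^k$ and $y_i^{k+g}$ occur together, and their product may be replaced by $x_i$; see \cite{Ma}. Expanding separately for each $k$, we may therefore replace $\exp\big(\sum b_{ij}\theta_{ij}\big)$ by
\[\Big(\sum_{I\subset\{1,\dots,r\}}\det(b_{ij})_{i,j\in I}\prod_{i\in I}x_i\Big)^g=\prod_ix_i^g\cdot\det\big(\operatorname{diag}(1/x_i)+b\big)^g.\]
In our case $b_{ij}=\sum s_\lambda\lambda_i\lambda_j/\lambda(z)$, summed over the moving terms.

Now adjoin to the moving terms the $r$ fixed terms with $\lambda(z)=x_i$, for which $\chi_\lambda=n_i-\gb$. Over this enlarged list,
\[\prod\lambda(z)^{s_\lambda\lambda_i}=\mathsf Q_i,\qquad\prod\lambda(z)^{s_\lambda}=\Omega,\qquad\prod\lambda(z)^{-s_\lambda\deg A_\lambda}=\Psi.\]
In particular the determinant above is $\mathsf H$. Integration extracts the coefficient of $\prod x_i^{n_i}$, so the fixed locus contributes
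\[\operatorname*{Res}_{z=u}\ \gamma\,\Psi\,\Omega^{\gb}\,\mathsf H^g\prod_i\mathsf Q_i^{-d_i}\,dz_1\cdots dz_r.\]

Each $\mathsf Q_i$ is $x_i$ times a unit. We change variables to $q_i=\mathsf Q_i$, which is the Lagrange--B\"urmann formula. Since $\mathsf H\,dz=\prod dq_i/q_i$, the contribution is the coefficient of $\prod q_i^{d_i}$ in $\gamma\Psi\mathsf J^{\gb}$. Setting all $q_i=q$ proves \eqref{eq:sum}.

For homogeneous $\gamma$, the $d$-th integral is a polynomial in $t$ of degree $\deg\gamma-\vd$. It vanishes for $d\gg0$, and $\IQ_d$ is empty for $d\ll0$. This proves the last assertion.
\end{proof}

\begin{rem}
Lemma \ref{lem:enum} and Proposition \ref{prop:sum} compute $n$ in genus zero as well. The assumption $g\ge1$ enters only when we remove the equivariant parameters.
\end{rem}

\section{The non-equivariant limit}\label{sec:limit}

\subsection{The equations}
Let $\sum F_az^a$ now denote the remainder of $P(z)+2qzf(-z)$ on division by $f$. At $(t,q)=(0,1)$ this agrees with the notation of the introduction. Evaluating at the roots of $f$ and multiplying, we see that $F=0$ implies
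\begin{equation}\label{eq:norm}
e^\epsilon R_+R_-=\prod_iP(z_i)=q^r\Pi^2.
\end{equation}

The $F_a$ are homogeneous for the positive weights $\deg f_b=r-b$, $\deg t_a=1$ and $\deg q=N-r-1$. At $t=q=0$ their only common zero is $f=z^r$. Hence they define a complete intersection which is finite and flat over $\bC[t,q]$.

Let $\mathbb K$ be the algebraic closure of $\bC(t,q)$, viewed inside the Puiseux series in $q$ over $\overline{\bC(t)}$. Let $f^u$ be the polynomial with roots $z^u(q)$.

\begin{lem}\label{lem:solutions}
The solutions of $F=0$ over $\mathbb K$ with $\Pi\ne0$ are the $f^u$ with $u$ admissible. They are reduced, and $\mathsf J(f^u)$ is given by formula \eqref{eq:J}.
\end{lem}
\begin{proof}
Let $f$ be a solution with $\Pi\neq0$. By finiteness, it has a limit at $q=0$, which divides $P$. Each root satisfies
\[P(z_i)=\pm4qz_i^2\prod_{j\ne i}(z_i+z_j).\]
If $z_i$ tends to $0$, then $\epsilon\operatorname{ord}_qz_i\ge1+2\operatorname{ord}_qz_i$, which is impossible. If $z_i$ and $z_j$ tend to $t_a$ and $-t_a$, then both $z_i-t_a$ and $z_j+t_a$ have larger order than their sum. This is also impossible. So the limit is an admissible set $u$, and $f=f^u$ by the implicit function theorem, which also gives reducedness.

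We have $\mathsf Q_i-q=-\sum_aF_az_i^a/(2z_if(-z_i))$. At a solution this gives
\[q^r\mathsf H=\Pi^{-2}\det(z_i^a)\det\Big(\frac{\partial F_a}{\partial f_b}\Big)\det\Big(\frac{\partial f_b}{\partial z_j}\Big).\]
The product of the first and third determinants is $\prod_i(-f'(z_i))=(-1)^r\prod_{i\ne j}(z_i-z_j)$. By \eqref{eq:norm}, $\Omega=q^r\Pi/\prod_{i\ne j}(z_i-z_j)$. Multiplying these expressions gives \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Give $t_1,\dots,t_m,q-1$ positive, rationally independent values, and extend the resulting monomial valuation to a real valuation $\val$ on $\mathbb K$. Its residue field is $\bC$. Every solution of $F=0$ is integral, and reduces to a solution at $(t,q)=(0,1)$.

By finite flatness, a point $f\in\mathsf B$ is the reduction of $\operatorname{mult}_f(\mathsf B)$ solutions. These have $\Pi\neq0$, so they are among the $f^u$ by Lemma \ref{lem:solutions}. Since $v_0+m\ell=v$, the term $\Psi\mathsf J^{\gb}$ at each of them reduces to $\Pi(f)^\ell e(f)^{-v}J(f)^{\gb}$.

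The remaining $f^u$ have $\val e>0$. We claim that their terms reduce to zero. The solutions $f^u$ do not depend on $g$ or $\ell$, so we may vary these two numbers while keeping $\delta$ and the parity of $\ell$ fixed. By \eqref{eq:norm},
\begin{equation}\label{eq:Psi}
\Psi^2=q^{-r\ell}\,e^\delta\,(R_-/R_+)^\ell.
\end{equation}
Fix $u$. Choose a symmetric polynomial $\gamma$ with coefficients in the valuation ring which vanishes at every $f^{u'}$ with $u'\ne u$, but not at $f^u$. By Proposition \ref{prop:sum} and linearity,
\[\val\big(\gamma\Psi\mathsf J^{\gb}\big)(f^u)\ge0\]
for all $g\ge1$ and all $\ell$ of the given parity. Letting $g\to\infty$ gives $\val\mathsf J\ge0$. Letting $\ell\to\pm\infty$ gives $\val(R_-/R_+)=0$. Hence \eqref{eq:Psi} yields
\[\val\big(\Psi\mathsf J^{\gb}\big)\ge\frac\delta2\val e.\]
Since $\delta>0$, the claim follows.

Finally, take $\gamma=1$ in \eqref{eq:sum} and reduce. On the left only the term with $\vd=0$ survives, and it equals $n$ by Lemma \ref{lem:enum}.
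\end{proof}

\subsection{Closed formulas}
\begin{proof}[Proof of Corollary \ref{cor:closed}]
(i) The points of $\mathsf B$ are the $M$ solutions of $z_1^M=4$, and $J=2M$ at each. The condition $\vd=0$ reads $\ell-v=M(d-\gb)$. Thus
\[n=M\cdot2^\ell4^{d-\gb}(2M)^{\gb},\qquad 2d+\ell=2\gb+\delta/M,\]
which is the stated formula.

(ii) A polynomial $(z-a)^2$ with $a\neq0$ would lie in $\mathsf B$ only if $a^{N-3}=-8$ and $Na^{N-3}=-16$, which is impossible. So the points of $\mathsf B$ are the unordered pairs
\[z_2=\zeta z_1,\qquad z_1^{M-1}=-4(1+\zeta),\qquad\zeta^M=1,\quad\zeta\ne\pm1.\]
Computing $J$ as $\Omega\mathsf H$, as in Lemma \ref{lem:solutions}, gives
\[J=-4M(M-1)\frac{z_1+z_2}{(z_1-z_2)^2}\neq0.\]
When $\vd=0$, the summand of Theorem \ref{thm:count} is homogeneous of degree $(M-1)(d-2\gb)$ in $z_1,z_2$. Therefore
\[n=(-1)^{d+\gb}\,2^{2k-1}M^{\gb}(M-1)^g\sum_{\zeta\neq\pm1}\zeta^{\ell-v}\frac{(1+\zeta)^k}{(1-\zeta)^{2\gb}}.\]
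Substitute $\zeta=\exp(2\pi\sqrt{-1}\,j/M)$ and use $2\ell-2v+k-2\gb=M(d-2\gb)$. The term $j=M/2$ may be included because $k>0$.

(iii) Put $\phi(z)=zf(z)+2(-1)^{r+1}$, with roots $y_0,\dots,y_r$. Then $\prod y_i=2$ and $e(f)=e_r(y)$. A similar description by $r+1$ roots appears for Lagrangian Grassmannians in \cite{Ch}. We can write
\[\phi(z)\phi(-z)+(-1)^rz^N-4=z^2\,\Gamma(z^2),\qquad\deg\Gamma<r.\]
Modulo $f$, the left side is $(-1)^r(z^N+2zf(-z))$. The linear map $\Gamma\mapsto z^2\Gamma(z^2)\bmod f$ has determinant $2^{-r}e\Pi$. So $\mathsf B$ is defined by $\Gamma=0$ and $e\ne0$. Its points are the stated sets $y$ with $e_r(y)\ne0$, and
\[J=2^{-r}e\det(\partial\Gamma/\partial f).\]

Consider the map $\psi\mapsto\psi(z)\phi(-z)+\phi(z)\psi(-z)$, from polynomials of degree at most $r$ to even polynomials of degree at most $2r$. Evaluating at the $y_i$ shows that its determinant is $(-1)^{r+1}2^{r+2}\prod_{i<j}(y_i+y_j)$. It multiplies constant terms by $4(-1)^{r+1}$, and on polynomials without constant term it is $\partial\Gamma/\partial f$. Hence
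\[J=e_r(y)\prod_{i<j}(y_i+y_j)\neq0.\]
For even $\ell$ we have $\Pi^\ell e^{-v}=e^{\delta/2}$, and the formula follows.
\end{proof}

\end{document}
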